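\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[proposition]{Remark}
\numberwithin{equation}{section}

\title[A short proof of dispersion on product cones]
{A short proof of the mode-by-mode dispersive estimate on product cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keeler and Marzuola proved a weighted $L^1\to L^\infty$ estimate with rate $t^{-n/2}$ for each angular mode of the Schr\"odinger flow with a radial potential on an odd-dimensional product cone. We give a short proof, in which all derivative bounds on the spectral measure come from Cauchy's inequality and all energies are treated at once. The proof needs less decay of the potential and smaller weights, and it gives the full rate in every dimension $n\ge3$, odd or even. We also show that the estimate extends to short times when $n=3$, and can fail at short times when $n\ge5$.
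\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, and let $C(X)=\R^+\times X$ carry the metric $dr^2+r^2h$, where $(X,h)$ is a closed Riemannian manifold of dimension $n-1$. This note concerns the flow
\[
e^{itH}P_c,\qquad H=-\Delta_{C(X)}+V,
\]
where the Laplacian is the Friedrichs extension, $V=V(r)$ is real and bounded, and $P_c$ projects onto the continuous subspace of $H$.

In $\R^n$, the decay of this flow goes back to Journ\'e--Soffer--Sogge \cite{JSS}, and it is commonly proved by expanding the resolvent in a Born series, as in Goldberg--Schlag \cite{GS}. On cones, the free flow and its inverse-square perturbations have been studied by Ford \cite{Ford}, Jia--Zhang \cite{JZ1,JZ2} and Taira \cite{Taira}. Taira shows that the Euclidean estimate can fail even for $V=0$, so on a general cone it is natural to fix the angular mode. Schlag--Soffer--Staubach \cite{SSS} obtained weighted estimates for a fixed mode on manifolds with conical ends, using Jost solutions. Keeler--Marzuola \cite{KM} obtained them for $H$, using a Born series.

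Let $\varphi_0,\varphi_1,\dots$ be an orthonormal basis of $L^2(X)$ with $-\Delta_h\varphi_j=\mu_j^2\varphi_j$ and $\mu_0=0$. Write $E_j$ for the projection onto $\varphi_j$, and identify $E_jf$ with its radial coefficient. Put $\rho(r)=1+r$ and $R_V(z^2)=(H-z^2)^{-1}$. As in \cite{KM}, we assume that $R_V(z^2)$ has no pole at $z=0$. All we use of this assumption is that
\begin{equation}\label{nopole}
\|\chi R_V(-\kappa^2)\chi\|_{L^2\to L^2}=O(1)\quad\text{as }\kappa\downarrow0,\qquad\text{for each }\chi\in C_c^\infty(\R^+).
\end{equation}

\begin{theorem}\label{main}
Let $n\ge3$ and $V\in\rho^{-2\sigma}L^\infty(\R^+)$ with $\sigma>\frac n2+1$, and suppose that $R_V(z^2)$ has no pole at $z=0$. Then for every $j\ge0$ and $\alpha\ge1$,
\begin{equation}\label{disp}
\|\rho^{-\alpha}e^{itH}P_cE_jf\|_{L^\infty(\R^+)}\le C_{j,V}\,|t|^{-\frac n2}\,\|\rho^\alpha E_jf\|_{L^1(\R^+,\,r^{n-1}dr)}
\end{equation}
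for $|t|\ge1$. If $n=3$ and $\alpha\ge\frac32$, then \eqref{disp} holds for all $t\ne0$.
\end{theorem}

The main result of \cite{KM}, Theorem 4 there, is \eqref{disp} for odd $n$ under the stronger hypotheses
\[
\sigma>2n\lceil\tfrac n4\rceil,\qquad \alpha\ge2\lceil\tfrac n4\rceil(n-2)-\tfrac{n-1}2+2,
\]
which force $\sigma>2n$ and $\alpha\ge3$. For even $n$ that paper obtains the rate $t^{-(n-1)/2}$ and suggests that the loss can be removed. Theorem \ref{main} removes it for $n\ge4$.

No range of $t$ is specified in \cite[Theorem 4]{KM}. Its proof concerns large times, since the high-energy step bounds $t^{-N}$ by $t^{-n/2}$ with $N>\frac n2$. Theorem \ref{main} covers short times as well when $n=3$. In every other odd dimension this is impossible.

\begin{theorem}\label{counter}
Let $n\ge5$. There is a continuous, compactly supported $V\ge0$ such that $R_V(z^2)$ has no pole at $z=0$ and, for $j=0$ and any $\alpha$, no constant makes \eqref{disp} valid for all $0<t\le1$.
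\end{theorem}

\noindent This is a radial version of the short-time failure discovered in $\R^n$ by Goldberg--Visan \cite{GV}.

The proof of Theorem \ref{main} starts from the classical formula for the spectral density of one mode in terms of the regular solution and the Jost function. Here the closest work is that of Kostenko--Teschl--Toloza \cite{KTT}, whose normalizations and Volterra bounds we follow. They prove $t^{-1/2}$ decay on the half-line, under a decay condition on $V$ that grows with the angular momentum, and they estimate a first derivative in the spectral parameter by differentiating the Volterra equation. We need $n+1$ derivatives, but we do not compute any of them. For fixed $r$, both the regular solution and the integrand in the formula for the Jost function are holomorphic in the spectral parameter. As with Bernstein's inequality, a bound on their size therefore bounds all their derivatives. One standard dyadic integration by parts then gives \eqref{disp}. This replaces the limiting absorption principle, the Fredholm theory, the $L^q$ kernel bounds and the Born series of \cite{KM}. No result of that paper is used.

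\subsection{Outline of the Paper}
Section \ref{res} derives the formula for the spectral density. This material is known (see \cite[\S2]{KTT}), but we include the proofs. Section \ref{est} estimates the density, and Section \ref{dispersive} proves Theorem \ref{main} for $|t|\ge1$. Appendix \ref{short} contains the two statements about short times.

Throughout, $j$ is fixed and $V$ is as in Theorem \ref{main}, so that $\rho^{n+1}V\in L^1(\R^+,dr)$. Implicit constants may depend on $n$, $\mu_j$ and $V$.

\section{The Radial Resolvent}\label{res}

Multiplication by $r^{(n-1)/2}$ identifies the restriction of $H$ to the $j$th mode with the Friedrichs realization in $L^2(\R^+,dr)$ of
\[
L=-\partial_r^2+\frac{\nu^2-\frac14}{r^2}+V,\qquad \nu=\sqrt{\mu_j^2+\big(\tfrac{n-2}2\big)^2}\ \ge\ \frac{n-2}{2}.
\]
Write $W(f,g)=fg'-f'g$. When $V=0$ and $\Re z\ge0$, the equation $Ly=z^2y$ has the solutions
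\[
\phi_0(z,r)=z^{-\nu}\sqrt{\tfrac{\pi r}2}\,J_\nu(zr),\qquad
\psi_0(z,r)=iz^{\nu}\sqrt{\tfrac{\pi r}2}\,H^{(1)}_\nu(zr),\qquad W(\psi_0,\phi_0)=1.
\]
They are holomorphic in $\Re z>0$ and continuous in $\Re z\ge0$. At $z=0$ they are positive multiples of $r^{\frac12+\nu}$ and $r^{\frac12-\nu}$. Set
\[
w(z,r)=\frac r{1+|z|r},\qquad m_\pm(z,r)=w^{\frac12\pm\nu}e^{\pm r|\Im z|},
\]
so that $m_+m_-=w$ and $m_+/m_-$ increases with $r$. The asymptotics of Bessel functions at zero and infinity \cite[\S10.7, \S10.17]{DLMF} give
\begin{equation}\label{free}
|\phi_0|\lesssim m_+,\qquad |\psi_0|\lesssim w^{\frac12-\nu}e^{-r\Im z}\qquad(\Re z\ge0).
\end{equation}
Let $Q=\{\Re z\ge0,\ \Im z\ge0\}$. For $z\in Q$ the second bound reads $|\psi_0|\lesssim m_-$.

\begin{lemma}\label{solutions}
The equation $Ly=z^2y$ has nonzero solutions $\phi(z,r)$, for $\Re z\ge0$, and $\psi(z,r)$, for $z\in Q$, such that
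\begin{equation}\label{volterra}
|\phi-\phi_0|\lesssim m_+\int_0^r w|V|\,ds\lesssim m_+,\qquad
|\psi-\psi_0|\lesssim m_-\int_r^\infty w|V|\,ds\lesssim m_-.
\end{equation}
They and their $r$-derivatives are continuous in $(z,r)$. Moreover, $\phi$ is holomorphic in $\Re z>0$ and real for $z\ge0$.
\end{lemma}

\begin{proof}
Let $G(r,s)=\phi_0(r)\psi_0(s)-\psi_0(r)\phi_0(s)$. For $z\in Q$ and $s\le r$, \eqref{free} gives $|G(r,s)|\lesssim m_+(r)m_-(s)$. Since $G(\cdot,s)$ is the free solution with Cauchy data $(0,1)$ at $s$, replacing $z$ by $\bar z$ conjugates it. So the bound holds whenever $\Re z\ge0$. Now solve
\begin{equation}\label{inteq}
\phi(r)=\phi_0(r)+\int_0^rG(r,s)V(s)\phi(s)\,ds,\quad
\psi(r)=\psi_0(r)+\int_r^\infty G(s,r)V(s)\psi(s)\,ds
\end{equation}
by iteration. Because $m_+m_-=w$, the $k$th terms of the two series are at most
\[
\frac{C^{k+1}}{k!}\,m_+\Big(\int_0^rw|V|\,ds\Big)^k\qquad\text{and}\qquad
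\frac{C^{k+1}}{k!}\,m_-\Big(\int_r^\infty w|V|\,ds\Big)^k .
\]
Since $w(z,s)|V(s)|\le s|V(s)|\in L^1$, both series converge locally uniformly in $(z,r)$, and \eqref{volterra} follows. In particular $\phi/\phi_0\to1$ as $r\to0$ and $\psi/\psi_0\to1$ as $r\to\infty$. Continuity, holomorphy and reality pass from the terms to the sums. Differentiating \eqref{inteq} in $r$ shows that $\phi'$ and $\psi'$ are continuous.
\end{proof}

The \emph{Jost function} $F(z)=W(\psi,\phi)$ is thus continuous on $Q$. For $\lambda>0$ put
\[
u(\lambda,r)=\lambda^{\nu+\frac12}(\lambda r)^{-\frac{n-1}2}\phi(\lambda,r).
\]

\begin{proposition}\label{spectral}
We have $\inf_{\lambda>0}|F(\lambda)|>0$ and
\begin{equation}\label{jost}
F(\lambda)=1+\int_0^\infty V(x)\psi_0(\lambda,x)\phi(\lambda,x)\,dx,\qquad\lambda>0.
\end{equation}
On the $j$th mode, $P_c=\mathbf 1_{(0,\infty)}(H)$. For $g\in C_c(\R^+)$, the kernel of $g(H)$ on this mode, with respect to $s^{n-1}ds$, is $\int_0^\infty g(\lambda^2)a(\lambda;r,s)\,d\lambda$, where
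\begin{equation}\label{density}
a(\lambda;r,s)=\frac2\pi\,\lambda^{n-1}\,\frac{u(\lambda,r)u(\lambda,s)}{|F(\lambda)|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\lambda>0$. The functions $\phi,\psi,\psi_0$ are bounded for $r\ge1$, and $\psi-\psi_0\to0$ as $r\to\infty$. By the differential equations the same holds for their second derivatives, and hence for their first derivatives. So we may compute Wronskians at infinity with $\psi_0$ in place of $\psi$. By \eqref{inteq}, $W(\psi_0,\phi)(r)=1+\int_0^rV\psi_0\phi$, which gives \eqref{jost}. Since $\Im\psi_0=\lambda^{2\nu}\phi_0$, we also get
\[
W(\psi,\bar\psi)=-2i\lambda^{2\nu}.
\]
Hence $\psi$ is not a multiple of the real solution $\phi$, that is, $F(\lambda)\ne0$. Taking imaginary parts in $W(\psi/F,\phi)=1$ shows that $\Im(\psi/F)=c\phi$ for a constant $c$, and
\begin{equation}\label{impart}
c=W\big(\psi/F,\,\Im(\psi/F)\big)=\frac{i\,W(\psi,\bar\psi)}{2|F|^2}=\frac{\lambda^{2\nu}}{|F|^2}.
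\end{equation}

Next let $z\in Q$ with $\Im z>0$ and $z^2$ outside the spectrum of $L$. The solution $\phi=O(r^{\nu+1/2})$ satisfies the Friedrichs condition at zero, and $\psi$ is square integrable at infinity. So the resolvent has the Sturm--Liouville kernel
\begin{equation}\label{green}
(L-z^2)^{-1}(r,s)=\frac{\phi(z,\min(r,s))\,\psi(z,\max(r,s))}{F(z)}.
\end{equation}
This extends continuously to $z=\lambda>0$. By \eqref{impart}, its imaginary part there is $\lambda^{2\nu}\phi(\lambda,r)\phi(\lambda,s)/|F|^2$. Stone's formula now shows that the spectrum in $(0,\infty)$ is absolutely continuous, and multiplication by $\frac{2\lambda}\pi(rs)^{-(n-1)/2}$ gives \eqref{density}. The essential spectrum of $L$ is $[0,\infty)$, because $V$ is bounded and tends to zero. So the spectrum in $(-\infty,0]$ is countable, and $P_c$ is as stated.

Finally, $|F(\lambda)-1|\lesssim\int w|V|\lesssim\lambda^{-1}$, so it remains to show that $F(0)\neq0$. Choose real $f_1,f_2\in C_c(\R^+)$, with $f_1$ supported to the left of $f_2$, such that $\int\phi(0,\cdot)f_1$ and $\int\psi(0,\cdot)f_2$ are nonzero. By \eqref{green},
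\[
F(i\kappa)\,\big\langle(L+\kappa^2)^{-1}f_1,f_2\big\rangle=\int\phi(i\kappa,\cdot)f_1\,\int\psi(i\kappa,\cdot)f_2 .
\]
As $\kappa\downarrow0$, the right side has a nonzero limit, while the inner product stays bounded by \eqref{nopole}. Thus $F(0)\ne0$.
\end{proof}

\begin{rmk}
The last paragraph is the only use of \eqref{nopole}. One may assume instead that zero is neither an eigenvalue nor a resonance. Indeed, if $F(0)=0$, then $r^{-(n-1)/2}\phi(0,r)\varphi_j$ is a bounded solution of $Hy=0$ which is $O(r^{2-n})$ at infinity.
\end{rmk}

\section{Estimates on the Spectral Measure}\label{est}

For $R\ge0$ and a positive function $M(\lambda)$, we write $b=O_R(M)$ if
\[
|\lambda^k\partial_\lambda^kb(\lambda)|\lesssim M(\lambda)(1+\lambda R)^k\qquad\text{for all }\lambda>0\text{ and }0\le k\le n+1,
\]
uniformly in $R$ and in the radial variables. Powers of $\lambda$ satisfy $\lambda^p=O_0(\lambda^p)$. By the product rule, $O_R(M_1)O_R(M_2)=O_R(M_1M_2)$. By the chain rule, if $b=O_R(1)$ and $|b|\gtrsim1$, then $1/b=O_R(1)$.

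\begin{proposition}\label{symbol}
With $R=\max(1,r,s)$, we have
\[
a(\lambda;r,s)=O_R\Big(\lambda^{n-1}(1+\lambda r)^{-\frac{n-1}2}(1+\lambda s)^{-\frac{n-1}2}\Big).
\]
\end{proposition}

\begin{proof}
Consider the disc
\[
D(\lambda,r)=\Big\{z:\ |z-\lambda|\le\frac{\lambda}{2(1+\lambda r)}\Big\}.
\]
If $b$ is holomorphic in $\Re z>0$, Cauchy's inequality says precisely that
\begin{equation}\label{cauchy}
b=O_r\Big(\sup_{D(\lambda,r)}|b|\Big).
\end{equation}
On this disc $r|\Im z|\le\frac12$, and $w(z,\cdot)$ is comparable to $w(\lambda,\cdot)$. So \eqref{free} and \eqref{volterra} give, with $w=w(\lambda,r)$,
\begin{equation}\label{two}
\phi(\lambda,r)=O_r\big(w^{\nu+\frac12}\big),\qquad \psi_0(\lambda,r)\phi(\lambda,r)=O_r(w).
\end{equation}
Since $\lambda w\le1$ and $\nu+\frac12\ge\frac{n-1}2$, we have $(\lambda w)^{\nu+\frac12}\le(\lambda w)^{\frac{n-1}2}$. The first bound in \eqref{two} therefore yields
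\begin{equation}\label{ubound}
u(\lambda,r)=O_r\big((1+\lambda r)^{-\frac{n-1}2}\big).
\end{equation}
For $0\le k\le n+1$ we have $w(\lambda,x)(1+\lambda x)^k\le\rho(x)^{n+1}(1+\lambda)^{k-1}$. As $\rho^{n+1}V\in L^1$, the second bound in \eqref{two} lets us differentiate under the integral in \eqref{jost}, and
\begin{equation}\label{Fbound}
F=1+O_1\big((1+\lambda)^{-1}\big).
\end{equation}
Since $|F|\gtrsim1$, it follows that $|F|^{-2}=(F\bar F)^{-1}=O_1(1)$. Now multiply the factors in \eqref{density}.
\end{proof}

\section{Dispersive Estimates}\label{dispersive}

Fix a smooth $\beta\ge0$ supported in $[\frac12,2]$ with $\sum_{\Lambda\in2^{\Z}}\beta(\lambda/\Lambda)=1$ for $\lambda>0$, and set
\[
I_t[b]=\sum_{\Lambda\in2^{\Z}}\Big|\int_0^\infty e^{it\lambda^2}\beta(\lambda/\Lambda)\,b(\lambda)\,d\lambda\Big|.
\]

\begin{lemma}\label{osc}
Let $0<p\le n$ and $R\ge0$. Suppose that $b=O_R(\lambda^{p-1})$, or more generally that $b\in C^{n+1}(\R^+)$ and
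\begin{equation}\label{average}
\int_{\Lambda/2}^{2\Lambda}|\lambda^k\partial_\lambda^kb|\,d\lambda\lesssim\Lambda^p(1+\Lambda R)^k\qquad\text{for all }\Lambda>0\text{ and }0\le k\le n+1.
\end{equation}
Then $I_t[b]\lesssim\Lambda_0^{\,p}$ for all $t\ne0$, where $\Lambda_0=|t|^{-1/2}+R/|t|$.
\end{lemma}

\begin{proof}
By the case $k=0$, the terms with $\Lambda\le\Lambda_0$ sum to $O(\Lambda_0^p)$. For $\Lambda>\Lambda_0$, integrate by parts $n+1$ times using $e^{it\lambda^2}=(2it\lambda)^{-1}\partial_\lambda e^{it\lambda^2}$. By \eqref{average}, the term is at most a constant times
\[
\Lambda^p\Big(\frac{1+\Lambda R}{|t|\Lambda^2}\Big)^{n+1}\le\Lambda^p\Big(\frac{\Lambda_0}\Lambda\Big)^{n+1}.
\]
Since $p\le n$, these terms also sum to $O(\Lambda_0^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $|t|\ge1$]
It suffices by density to take $f\in L^2$. By Proposition \ref{spectral}, $e^{itH}P_cE_jf$ is the $L^2$ sum of its dyadic spectral pieces, and hence for almost every $r$,
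\begin{equation}\label{kernel}
|e^{itH}P_cE_jf(r)|\le\int_0^\infty I_t[a(\cdot\,;r,s)]\,|E_jf(s)|\,s^{n-1}ds.
\end{equation}
Let $R=\max(1,r,s)$. We combine Proposition \ref{symbol} with Lemma \ref{osc}. If $R\le|t|^{1/2}$, we use $a=O_R(\lambda^{n-1})$ and $p=n$, and get $I_t[a]\lesssim|t|^{-n/2}$. If $R>|t|^{1/2}\ge1$, then $R$ equals $r$ or $s$, so $R^{\frac{n-1}2}a=O_R(\lambda^{\frac{n-1}2})$. Taking $p=\frac{n+1}2$, we get
\[
I_t[a]\lesssim R^{-\frac{n-1}2}\big(R/|t|\big)^{\frac{n+1}2}=R\,|t|^{-\frac{n+1}2}.
\]
In both cases $I_t[a]\lesssim|t|^{-n/2}\rho(r)\rho(s)$, and \eqref{disp} follows from \eqref{kernel}.
\end{proof}

\appendix

\section{Short Times}\label{short}

Here we prove the last sentence of Theorem \ref{main}, and Theorem \ref{counter}, by comparison with the free flow. Let $u_0$ and $a_0$ denote $u$ and $a$ for $V=0$. By Weber's integral (see \cite[\S3.2]{KT}), the kernel of the free flow on the $j$th mode has modulus
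\begin{equation}\label{weber}
\frac{(rs)^{-\frac{n-2}2}}{2|t|}\,\Big|J_\nu\Big(\frac{rs}{2|t|}\Big)\Big|\lesssim|t|^{-\frac n2},\qquad t\ne0,
\end{equation}
where we used $|J_\nu(x)|\lesssim x^{(n-2)/2}$. At high energy, the main effect of the potential comes from
\[
v(\lambda)=\int_0^\infty V(x)\cos(2\lambda x-\nu\pi)\,dx .
\]

\begin{lemma}\label{expansion}
We have $u-u_0=O_r(\lambda^{-3/2})$ and $|F|^{-2}=1-\lambda^{-1}v+O_1(\lambda^{-3/2})$.
\end{lemma}

\begin{proof}
We have $\int_0^rw|V|\le\lambda^{-1}r^{1/2}\|V\|_{L^2}\lesssim\lambda^{-3/2}(1+\lambda r)^{1/2}$. So the proof of \eqref{ubound}, applied to $\phi-\phi_0$ through \eqref{volterra}, gives the first claim.

For $z\in D(\lambda,x)$, Hankel's expansions \cite[\S10.17]{DLMF} for $|z|x\ge1$ and \eqref{free} for $|z|x\le1$ give
\[
2z\,\psi_0(z,x)\phi_0(z,x)=i+e^{i(2zx-\nu\pi)}+O\big((1+\lambda x)^{-1}\big).
\]
On the same disc $|\psi_0(\phi-\phi_0)|\lesssim\lambda^{-1}\int_0^\infty w|V|\lesssim\lambda^{-3/2}$, since $w(\lambda,s)\le(s/\lambda)^{1/2}$. By \eqref{cauchy},
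\[
\psi_0(\lambda,x)\phi(\lambda,x)=\frac{i+e^{i(2\lambda x-\nu\pi)}}{2\lambda}+O_x\big(\lambda^{-3/2}(1+x^{-1/2})\big).
\]
Inserting this in \eqref{jost} and using $1+\lambda x\le(1+\lambda)\rho(x)$, we find
\[
2\Re(F-1)=\lambda^{-1}v+O_1(\lambda^{-3/2}).
\]
Put $q=|F|^2-1=2\Re(F-1)+|F-1|^2$. Then $|F|^{-2}=1-q+q^2|F|^{-2}$, and both $|F-1|^2$ and $q^2|F|^{-2}$ are $O_1(\lambda^{-3/2})$ by \eqref{Fbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=3$ and $0<|t|\le1$]
Let $R=\max(1,r,s)$. By \eqref{density}, \eqref{ubound} and Lemma \ref{expansion},
\[
a-a_0=v(\lambda)\,O_R(\lambda)+O_R(\lambda^{1/2}).
\]
For $k\le n+1$ we have $x^kV\in L^1\cap L^2$, so $v^{(k)}$ is continuous, and lies in $L^2$ by Plancherel's theorem. By Cauchy--Schwarz, $\int_{\Lambda/2}^{2\Lambda}|\lambda^kv^{(k)}|\,d\lambda\lesssim\Lambda^{k+1/2}$. Thus $a-a_0$ satisfies \eqref{average} with $p=\frac32$, and
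\[
I_t[a-a_0]\lesssim(R/|t|)^{3/2}\le|t|^{-3/2}\rho(r)^{3/2}\rho(s)^{3/2}.
\]
As in \eqref{kernel}, this bounds the difference between $e^{itH}P_c$ and the free flow. The free flow is bounded by \eqref{weber}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take
\[
V(x)=\beta(x)\sum_{k\ge1}k^{-2}\big(1+\cos(2^kx)\big).
\]
Since $V\ge0$, Hardy's inequality gives $H\ge(\frac{n-2}2)^2r^{-2}$. So $r^{-1}R_V(-\kappa^2)r^{-1}$ is bounded uniformly in $\kappa>0$, and there is no pole at zero. As $\widehat\beta$ decays rapidly, the Fourier transform $\widehat V(\xi)=\int V(x)e^{-ix\xi}dx$ satisfies
\begin{equation}\label{lacunary}
\widehat V(2^k)=\tfrac12k^{-2}\widehat\beta(0)+O(2^{-k}),\qquad \widehat\beta(0)>0.
\end{equation}

Suppose that \eqref{disp} holds for $j=0$, some $\alpha$, and all $0<t\le1$. Choose $\theta\in C_c^\infty(\R^+)$ equal to $1$ on $[\frac12,2]$, and let $\eta(y)=\int\theta(\tau)e^{i\tau y}d\tau$. Then for large $\Lambda$ the operator
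\[
\eta\Big(\frac{H-\Lambda^2}\Lambda\Big)P_cE_0=\int\theta(\tau)e^{-i\tau\Lambda}\,e^{i\tau H/\Lambda}P_cE_0\,d\tau
\]
has a kernel which is $O(\Lambda^{n/2})$ for $r,s\le1$. By \eqref{weber}, the same holds for $V=0$. Since $\eta$ is a Schwartz function and $|a|\lesssim\lambda^{n-1}$, both kernels are continuous and given by the formula of Proposition \ref{spectral}.

Here $\nu=\frac{n-2}2$, so $u=r^{-\nu-1/2}\phi$. As $r\to0$, this tends boundedly to a positive constant independent of $\lambda$ and $V$. Subtracting the two kernels and letting $r,s\to0$, we obtain
\[
\int_0^\infty\eta\Big(\frac{\lambda^2-\Lambda^2}\Lambda\Big)\lambda^{n-1}\big(|F(\lambda)|^{-2}-1\big)\,d\lambda=O(\Lambda^{n/2}).
\]
Put $\lambda=\Lambda+y$. The argument of $\eta$ becomes $y(2+y/\Lambda)$, where $2+y/\Lambda>1$. So for every $N$,
\[
\eta\Big(\frac{\lambda^2-\Lambda^2}\Lambda\Big)=\eta(2y)+O\big(\Lambda^{-1}(1+|y|)^{-N}\big).
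\]
Insert Lemma \ref{expansion} and divide by $\Lambda^{n-2}$. Since $v$ is bounded and $n\ge5$, we find
\[
\int_\R\eta(2y)\,v(\Lambda+y)\,dy=O\big(\Lambda^{2-n/2}+\Lambda^{-1/2}\big)=O(\Lambda^{-1/2}).
\]
By Fourier inversion $\int\eta(2y)e^{-2ixy}dy=\pi\theta(x)$ for all $x\in\R$, so the left side equals $\frac\pi2e^{i\nu\pi}\widehat V(2\Lambda)$. This contradicts \eqref{lacunary}.
\end{proof}

\end{document}
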